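# Cameron–Liebler classes are trivial from dimension eleven, unless q is an odd square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ihringer proved that Boolean degree one functions on the Grassmann graph $J_q(n,k)$ are trivial once $n$ exceeds a threshold of tower type in $q$. We show that if $q$ is not an odd square, the threshold is an absolute constant: $n\ge 11$ suffices for $k=2$, and $n\ge17$ suffices for all $2\le k\le n-2$. For odd squares we reduce the threshold to $O(\log q\log\log q)$.

## 1. Introduction

All dimensions are vector space dimensions. Points, lines and planes are subspaces of dimension 1, 2 and 3. Let $J_q(n,k)$ be the set of $k$-subspaces of $\mathbb F_q^n$.

A function $f:J_q(n,k)\to\{0,1\}$ is a *Boolean degree one function* if there are real weights on the points such that $f(S)$ is the total weight of the points of $S$. Its support is also called a *Cameron–Liebler class*. Write $\mathbf 1_P$ for the indicator of containing the point $P$, and $\mathbf 1_H$ for the indicator of lying in the hyperplane $H$. We call $f$ *trivial* if $f$ or $1-f$ is one of
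$$0,\qquad \mathbf 1_P,\qquad \mathbf 1_H,\qquad \mathbf 1_P+\mathbf 1_H\quad(P\not\subseteq H).$$

### Previous results

The classification problem goes back to Cameron and Liebler [2]. There are nontrivial examples on $J_q(4,2)$, for instance for every odd $q$ [1]. For $n\ge5$ and $2\le k\le n-2$ none are known, and triviality has been proved in two situations.

- **For $q\le5$**, by Drudge [3], Gavrilyuk–Mogilnykh [8], Gavrilyuk–Matkin [7], Matkin [12] and Filmus–Ihringer [5].
- **For $n\ge n_0(q)$**, by Ihringer [11]. The proof uses Ramsey theory, and $n_0(q)$ has a tower dependence on $q$ (see [4]).

The recent structure theory of Filmus and Ihringer [6] uses the density Hales–Jewett theorem and also has a threshold depending on $q$. Ihringer [11] asks for the true threshold, and Filmus [4] notes that it might be 5 for all $q$. To our knowledge, triviality was not known in any fixed dimension for infinitely many $q$.

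### New results

**Theorem 1.** Let $\min(k,n-k)\ge2$. Every Boolean degree one function on $J_q(n,k)$ is trivial in each of the following cases.

(a) $q$ is not an odd square and $\max(k,n-k)\ge 9$.

(b) $q$ is an odd square and $n\ge C\log q\log\log q$, where $C$ is an absolute constant.

Part (a) includes every prime $q$ and every power of 2. For all $q$ that it covers, every Cameron–Liebler line class of $\mathrm{PG}(d,q)$ with $d\ge10$ is trivial.

A *two-intersection set* is a set $O$ of points such that $|O\cap\ell|$ takes at most two values as $\ell$ ranges over all lines. It is *trivial* if it or its complement is empty, a point or a hyperplane. Theorem 1 follows from the next two theorems.

**Theorem 2.** Let $r\ge4$. If every two-intersection set in $\mathbb F_q^r$ is trivial, then every Boolean degree one function on $J_q(r+7,2)$ is trivial.

**Theorem 3.** If $q$ is an odd square and $\mathbb F_q^r$ has a nontrivial two-intersection set, then $r=O(\log q\log\log q)$.

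A nontrivial two-intersection set gives a nontrivial Boolean degree one function on lines. So Theorem 2 shows that the two existence problems are equivalent up to a shift of seven in the dimension. Theorem 3 replaces the Ramsey-type bound for such sets in [11].

We do not settle the cases $\max(k,n-k)\le8$, and we do not obtain an absolute constant for odd squares.

### Method

Gavrilyuk and Matkin [7] classify line classes in $\mathrm{PG}(3,5)$ by combining three kinds of information:

- linear and quadratic equations for the *pattern* of a line (introduced in [8]), which constrain the weights of the $q+1$ planes on that line;
- global first and second moments of the weights;
- the fact that the point weights lie in an arithmetic progression.

We carry this scheme to pencils of hyperplanes in any dimension. There the quadratic equation says that the square of a sum is almost the sum of the squares. Used at two consecutive levels of the subspace lattice, it shows that a hyperplane of unusual weight forces a rigid structure (Section 3). If no such hyperplane exists, the moments and the arithmetic progression force all but $q^7$ points to have one of two weights (Section 4).

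We use the known case $q\le5$ and the following two results. Section 6 also quotes two results from additive combinatorics.

**Fact A** (Tallini Scafati [15]; see also [7, §5] and [11]). If $r\ge4$ and $\mathbb F_q^r$ has a nontrivial two-intersection set $O$, then $q$ is an odd square. Moreover, $O$ or its complement meets every line in $\frac{q+1}2$ or $\frac{q+1}2+\sqrt q$ points.

**Fact B** ([5]; see [4, §4]). Let $a,b\ge2$, and suppose all Boolean degree one functions on $J_q(a+b,a)$ are trivial. Then the same holds on $J_q(a'+b',a')$ and on $J_q(a'+b',b')$ for all $a'\ge a$ and $b'\ge b$.

## 2. Weights and pencils

For $k\in\mathbb Z$ put $[k]=(q^k-1)/(q-1)$. Thus $[k+1]=q[k]+1$, $[-1]=-1/q$ and $[-2]=-(q+1)/q^2$.

For a real function $F$ on points, write $F(S)=\sum_{P\subseteq S}F(P)$. Call $F$ a *weighting* if $F(\ell)=\pm1$ for every line $\ell$, and call $\ell$ *positive* or *negative* accordingly. Boolean degree one functions $f$ on lines correspond to weightings through $F(\ell)=2f(\ell)-1$. We call $F$ trivial if $f$ is. Replacing $F$ by $-F$ preserves triviality.

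Let $\nu_\pi(P)$ be the number of positive lines through $P$ in the plane $\pi$. Summing $F$ over the lines through $P$ in $\pi$ gives
$$2\nu_\pi(P)-(q+1)=qF(P)+F(\pi). \tag{1}$$
Hence, for distinct points $P,Q$ of $\pi$,
$$F(P)-F(Q)=\tfrac2q\big(\nu_\pi(P)-\nu_\pi(Q)\big),\qquad |\nu_\pi(P)-\nu_\pi(Q)|\le q. \tag{2}$$
The inequality holds because the line $PQ$ contributes equally to both counts.

Call a real function $G$ on subspaces *additive* if $G(S)=G(0)+\sum_{P\subseteq S}(G(P)-G(0))$ for all $S$. The additive functions form a vector space. It contains $F$, the constants, and $S\mapsto[\dim S-2]=([\dim S]-q-1)/q^2$.

If $G$ is additive and $S$ has codimension $i\ge1$ in $B$, then
$$\sum_{H\supseteq S}\big(G(H)-G(B)\big)=q^{i-1}\big(G(S)-G(B)\big), \tag{3}$$
where $H$ runs over hyperplanes of $B$. Indeed, each point of $B$ outside $S$ is missed by exactly $q^{i-1}$ of these hyperplanes. For $i=2$, the $q+1$ hyperplanes on $S$ form a *pencil*.

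**Lemma 4.** Let $a$ be additive, with $a(\ell)=\pm1$ for every line $\ell$. Then there is an additive function $Z$ such that, for all subspaces $S$,
$$a(S)^2-1=[\dim S-2]\,Z(S).$$

*Proof.* Put $k=\dim S$ and $s=[k-2]$. Since $[-2]\neq0$, we can write $a(S)=F(S)-cs$ with $F$ a weighting and $c$ a constant. Summing $F(\ell)^2=1$ over the lines of $S$ gives
$$F(S)^2+qs\sum_{P\subseteq S}F(P)^2=\frac{[k][k-1]}{q+1}=1+s\,\frac{q^3s+2q^2+q}{q+1}.$$
This also holds for $k=0,1$. So we may take
$$Z(S)=\frac{q^3s+2q^2+q}{q+1}-q\sum_{P\subseteq S}F(P)^2-2cF(S)+c^2s.\qquad\square$$

Fix a weighting $F$. For a subspace $B$ of dimension $m\ge5$, define the *deviation* of $S\subseteq B$ by
$$a_B(S)=F(S)-\frac{[\dim S-2]}{[m-2]}\,F(B).$$
This function is additive, vanishes at $B$, and equals $F$ on lines. On points it differs from $F$ by a constant.

**Lemma 5.** Write $a=a_B$, and let $H$ run over hyperplanes of $B$.

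(a) For every line $\ell\subseteq B$, we have $\sum_{H\supseteq\ell}a(H)=q^{m-3}F(\ell)$.

(b) There is a number $\gamma=\gamma(q,m)$ with $0<\gamma<q^2$ such that, for every $S$ of codimension 2 in $B$,
$$q^2a(S)^2=\Big(\sum_{H\supseteq S}a(H)\Big)^2=\Big(1-\frac1{[m-3]}\Big)\sum_{H\supseteq S}a(H)^2+\gamma.$$

(c) $\sum_H a(H)^2<q^m[m-3]$.

(d) There is a constant $c_0$ such that, for every point $P\subseteq B$,
$$a(P)^2=c_0-\frac1{q^{m-1}[m-3]}\sum_{H\supseteq P}a(H)^2.$$

(e) Let $A$ be $0$ or a hyperplane of $B$. The average of $a(P)^2$ over the points of $B$ outside $A$ is at least $1/(q+2)$.

*Proof.* Part (a) and the first equality in (b) are (3) for $G=a$. Let $Z$ be given by Lemma 4. Then
$$Z(B)=-\frac1{[m-2]},\qquad Z(H)=\frac{a(H)^2-1}{[m-3]},\qquad Z(P)=q\big(1-a(P)^2\big),\qquad Z(0)\le\frac{q^2}{q+1}.$$

(b) By (3), $\sum_{H\supseteq S}Z(H)=Z(B)+qZ(S)$. Multiply by $q[m-4]$ and put $\kappa=q[m-4]/[m-3]=1-1/[m-3]$. This gives the second equality, with
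$$\gamma=q^2-\kappa\Big(q+1-\frac{[m-3]}{[m-2]}\Big).$$
Clearly $0<q^2-q-1<\gamma<q^2$.

(c) By (3) with $S=0$,
$$\sum_HZ(H)=q^{m-1}Z(0)+[m-1]Z(B)<\frac{q^{m+1}}{q+1}.$$
So $\sum_Ha(H)^2<[m]+q^{m+1}[m-3]/(q+1)$. Now use $[m]<q^m\le q^m[m-3]/(q+1)$.

(d) This is (3) for $G=Z$ and $S=P$.

(e) Let $\Omega$ be the set of points of $B$ outside $A$. The average of $Z$ on $\Omega$ is $Z(0)+(Z(B)-Z(A))/|\Omega|$. If $A=0$, this is at most $q^2/(q+1)$. If $A$ is a hyperplane, then $Z(A)\ge-1$, and it is at most $q^2/(q+1)+q^{1-m}$. So the average of $a(P)^2$ is at least $1/(q+1)-q^{-m}\ge1/(q+2)$. $\square$

## 3. A hyperplane of large deviation

**Proposition 6.** Let $F$ be a weighting of $V$, with $\dim V=n\ge11$. Suppose that a hyperplane $B$ satisfies $a_V(B)^2\ge\frac32q^n$. Then $F$ is constant on the points of some hyperplane of $B$.

*Proof.* We may assume that $E=a_V(B)$ is positive. Put
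$$m=n-1,\qquad \theta=\frac{[m-3]}{[m-2]},\qquad D=2\theta E.$$
Then $q\theta=1-1/[m-2]$, and so
$$D^2\ge6(q\theta)^2q^{m-1}>5q^{m-1}. \tag{4}$$
For a hyperplane $H$ of $B$, write $x_H=a_B(H)$. From the definitions, $a_V(H)=x_H+\theta E$.

*Step 1: the values $x_H$ avoid an interval.* Apply Lemma 5(b) in $V$ to the pencil on $H$, which contains $B$. Since $n-3=m-2$, we get $q^2(x_H+\theta E)^2>q\theta E^2$. Therefore
$$|x_H+\theta E|>\frac{\theta E}{\sqrt{q\theta}}\ge\theta E\Big(1+\frac1{2[m-2]}\Big).$$
Put $\varepsilon=D/(4[m-2])$. Then every hyperplane $H$ of $B$ is either *high*, meaning $x_H>\varepsilon$, or *low*, meaning $x_H<-D$.

*Step 2: the high values are small.* By Lemma 5(b) in $B$, every pencil of hyperplanes of $B$ satisfies
$$\sum_{H\ne H'}x_Hx_{H'}<q^2, \tag{5}$$
where the sum is over ordered pairs in the pencil.

By Lemma 5(c) and (4), the number of low hyperplanes is less than $q^m[m-3]/D^2<[m-1]$. A high hyperplane $H$ lies in $[m-1]$ pencils, and these partition the other hyperplanes. So one of these pencils is entirely high. For that pencil, (5) gives $2x_H\cdot q\varepsilon<q^2$. Thus every high $H$ satisfies
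$$x_H<\frac{2q[m-2]}{D}. \tag{6}$$

*Step 3: at most one hyperplane is low.* Suppose that two are low, and consider the pencil containing both. Let $\sigma_+$ and $\sigma_-$ be the sums of $|x_H|$ over its high and its low members. Then $\sigma_->2D$. There are at most $q-1$ high members, so (6) and (4) give
$$\sigma_+<\frac{2q^{m-1}}{D}<\frac{2D}5.$$
Each low member $H$ has $\sigma_--|x_H|>D$. Hence
$$\sum_{H\ne H'}x_Hx_{H'}\ \ge\sum_{H\text{ low}}|x_H|\big(\sigma_--|x_H|\big)-2\sigma_+\sigma_-\ \ge\ \sigma_-(D-2\sigma_+)>\frac{2D^2}5>q^2.$$
This contradicts (5).

*Step 4: conclusion.* By Step 3, there is a hyperplane $A$ of $B$ such that all other hyperplanes of $B$ are high. By Lemma 5(a), every line of $B$ not contained in $A$ is positive. By (2), all points of $B$ outside $A$ have the same weight $\beta$. Every point of $A$ then has weight $1-q\beta$. $\square$

## 4. From small deviations to two weights

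In this section $F$ is a weighting of a space $W$ of dimension $m$. The subspace $A$ is either $0$ or a hyperplane of $W$ on whose points $F$ is constant. We write $\Omega$ for the set of points outside $A$, so $|\Omega|\ge q^{m-1}$.

**Lemma 7.** Suppose that $F$ is constant on $\Omega\setminus Y$, where $Y\subseteq\Omega$ and $|Y|<[m-1]$. Then $F$ is trivial, and it is constant on $\Omega$ apart from at most one point.

*Proof.* Let $\beta$ be the constant. Every point of $\Omega$ lies on $[m-1]$ lines, hence on a line containing no other point of $Y$. In particular, some lines not contained in $A$ miss $Y$. They all have the same weight, which we may take to be $-1$. Then every line $\ell\not\subseteq A$ satisfies
$$F(\ell)=-1+\sum_{P\in\ell\cap Y}\big(F(P)-\beta\big).$$
It follows that $F(P)-\beta\in\{0,2\}$ for all $P\in Y$. The value 2 occurs at most once, since a line through two such points would have weight at least 3. The positive lines are therefore those through the exceptional point, if there is one, together with all or none of the lines of $A$. $\square$

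**Proposition 8.** Let $q\ge7$ and $r\ge4$, and suppose that every two-intersection set in $\mathbb F_q^r$ is trivial. Assume one of the following:

(I) $m=r+7$, $A=0$, and $a_W(H)^2\le\frac32q^m$ for every hyperplane $H$;

(II) $m=r+6$ and $A$ is a hyperplane.

Then $F$ is trivial, and it is constant on $\Omega$ apart from at most one point.

*Proof.* Write $a=a_W$. Let $R>0$ be such that $R^2$ is the average of $a(P)^2$ on $\Omega$. By Lemma 5(e),
$$R\ge(q+2)^{-1/2}>2/q.$$

*Step 1: $a(P)^2$ is nearly constant on $\Omega$.* Let $T$ be the maximum of $a(H)^2$ over hyperplanes $H\neq A$. In case (I), $T\le\frac32q^m$.

In case (II), all $[m-1]$ hyperplanes $S$ of $A$ have the same value $a(S)$. By Lemma 5(b), the sum $\sum_{H\supseteq S,\,H\ne A}a(H)^2$ does not depend on $S$. Each $H\ne A$ occurs in exactly one of these sums. So Lemma 5(c) gives
$$T<\frac{q^m[m-3]}{[m-1]}<q^{m-2}.$$

The point–hyperplane incidence matrix $N$ satisfies $N^{\mathsf T}N=q^{m-2}I+[m-2]J$, where $J$ is the all-ones matrix. So for any function $b$ on hyperplanes, the squared Euclidean distance from $Nb$ to the constant functions is at most $q^{m-2}\sum_Hb(H)^2$.

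Take $b(H)=a(H)^2$ for $H\neq A$, and $b(A)=0$ in case (II). No point of $\Omega$ lies in $A$, so Lemma 5(c) and (d) give
$$\sum_{P\in\Omega}\big(a(P)^2-R^2\big)^2\le\frac{q^{m-2}\cdot T\,q^m[m-3]}{(q^{m-1}[m-3])^2}=\frac T{[m-3]}. \tag{7}$$
The right side is less than $\frac32q^4$ in case (I), and less than $q^2$ in case (II).

*Step 2: few points are exceptional.* Let
$$X=\big\{P\in\Omega:\ \big||a(P)|-R\big|\ge1/q\big\}.$$
For $P\in X$ we have $|a(P)^2-R^2|\ge(2R-1/q)/q$. Since $q\ge7$,
$$q\,(2R-1/q)^2\ge\Big(2\sqrt{\tfrac q{q+2}}-\tfrac1{\sqrt q}\Big)^2\ge\frac{121}{63}>\frac32.$$
So each point of $X$ contributes more than $\frac32q^{-3}$ to (7). Hence
$$|X|<q^j,\qquad\text{where } j=7\text{ in case (I) and } j=5\text{ in case (II).}$$
Note that $m-j\ge4$.

On $\Omega\setminus X$, the value $a(P)$ lies in one of the two open intervals of length $2/q$ centred at $R$ and $-R$. By (2), each interval contains at most one value of $a$ on points. So $\Omega\setminus X$ splits into two sets $O_+$ and $O_-$, on each of which $F$ is constant.

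If one of these sets has at most one point, Lemma 7 finishes the proof. We assume that both have at least two points and derive a contradiction. By (2), the weight on $O_+$ exceeds the weight on $O_-$ by $2d/q$ for an integer $d\le q$. Also $d>qR-1>1$.

*Step 3: $d<q$.* Suppose that $d=q$. For any $P\in O_+$ and $Q\in O_-$, apply (2) to all planes on $PQ$. Every line through $P$ other than $PQ$ is then positive, and every line through $Q$ other than $PQ$ is negative.

By symmetry, assume $|O_-|\ge|O_+|$. Then $O_-$ is not contained in a line. Choose distinct $P,P'\in O_+$, then $Q\in O_-$ off $PP'$, and then $Q'\in O_-$ off $PQ$. The line $PQ$ is positive because it differs from $PQ'$. It is negative because it differs from $P'Q$. This contradiction shows that $1<d<q$.

*Step 4: a large subspace avoids $X$.* Take $P\in O_+$ and $Q\in O_-$. The lines joining $P$ or $Q$ to points of $X$ cover at most $2q|X|$ further points. Since $|\Omega|>2q|X|+2$, some $P'\in\Omega\setminus\{P,Q\}$ lies on none of these lines. Both $PP'$ and $QP'$ miss $X$, and one of them meets both $O_+$ and $O_-$.

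A subspace of dimension $i<m-j$ lies in $[m-i]>|X|$ subspaces of dimension $i+1$, and these partition the points outside it. So if it misses $X$, then one of these also misses $X$. Starting from the line just found, we obtain a subspace $U$ of dimension $m-j$ that misses $X$ and meets both $O_+$ and $O_-$.

For the lines $\ell\subseteq U$ not contained in $A$,
$$F(\ell)=\text{constant}+\frac{2d}q\,|\ell\cap O_+|. \tag{8}$$

*Step 5: case (I).* Here $\dim U=r$. By (8), $O_+\cap U$ is a two-intersection set in $U$, and distinct intersection numbers differ by $q/d$. This set and its complement are nonempty. For a point or its complement the intersection numbers differ by 1, and for a hyperplane or its complement they differ by $q$. As $1<q/d<q$, the set is nontrivial, contrary to the hypothesis.

*Step 6: case (II).* Here $\dim U=r+1$. Choose $c$ so that $a'(S)=F(S)-c[\dim S-2]$ equals $\pm d/q$ on $O_\pm$. Let $Z'$ be the additive function that Lemma 4 attaches to $a'$. Then $Z'$ is constant on $U\cap\Omega$, and it is constant on the points of $A$.

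Every plane $\pi\subseteq U$ not contained in $A$ has $q+1$ points in $A$ and $q^2$ points in $\Omega$. So $Z'(\pi)$, and hence $a'(\pi)^2$, is the same for all such planes. Thus $F(\pi)$ takes at most two values on them.

By (1), for each $P\in U\cap\Omega$ the positive lines of $U$ through $P$ form a two-intersection set in the $r$-dimensional space $U/P$. This set is trivial by hypothesis. So $\nu_\pi(P)\in\{0,1,q,q+1\}$ for all planes $\pi$ with $P\subseteq\pi\subseteq U$.

Take a plane $\pi\subseteq U$ containing points $P\in O_+$ and $Q\in O_-$. Then $d=\nu_\pi(P)-\nu_\pi(Q)$, and $1<d<q$ forces $d=q-1$. On the other hand, $\pi$ contains a positive line through $P$ and a negative line through $Q$. Comparing these two lines in (8) shows that $d$ divides $q$. This is a contradiction. $\square$

## 5. Proofs of Theorems 2 and 1(a)

*Proof of Theorem 2.* The conclusion is known for $q\le5$, so let $q\ge7$. Let $F$ be a weighting of $V$, where $\dim V=n=r+7$. If $a_V(H)^2\le\frac32q^n$ for every hyperplane $H$, then $F$ is trivial by Proposition 8(I).

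Otherwise, by Proposition 6, $F$ is constant on the points of a subspace $A$ of codimension 2. After a change of sign, the constant is $-1/(q+1)$. Put
$$g(P)=\tfrac12\Big(F(P)+\tfrac1{q+1}\Big).$$
Then $g$ vanishes on $A$, and its sum over every line is 0 or 1.

Let $W_0,\dots,W_q$ be the hyperplanes on $A$. By Proposition 8(II), $g$ equals a constant $\beta_i$ on the points of $W_i$ outside $A$, with at most one exception. Let $Y$ be the set of all exceptions, so $|Y|\le q+1$.

A line of $W_i$ that misses $Y$ and is not contained in $A$ shows that $\beta_i\in\{0,1/q\}$. Each point outside $A$ lies on $q^{n-2}$ lines disjoint from $A$, so some line is disjoint from both $A$ and $Y$. That line meets each $W_i$ once, so $\sum_i\beta_i\in\{0,1\}$.

If all $\beta_i$ are zero, then $F$ is constant off $Y$, and it is trivial by Lemma 7.

Otherwise we may assume that $\beta_0=0$ and $\beta_1=\dots=\beta_q=1/q$. Suppose that $W_0$ contains a point $P\in Y$. A line of $W_0$ through $P$ shows that $g(P)=1$. Now take a line through $P$ that is not in $W_0$ and contains no other point of $Y$. Its $g$-sum is 2, which is impossible. So $F$ is constant on $W_0$, and Lemma 7 applied with the hyperplane $W_0$ shows that $F$ is trivial. $\square$

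*Proof of Theorem 1(a).* By Fact A, Theorem 2 applies with $r=4$. So all Boolean degree one functions on $J_q(11,2)$ are trivial. Now apply Fact B with $(a,b)=(2,9)$. $\square$

## 6. Odd squares

Let $q=p^t\ge9$ be an odd square. For an $\mathbb F_q$-space $W$, put $W^*=\mathrm{Hom}_{\mathbb F_p}(W,\mathbb F_p)$, and let $\psi(z)=e^{2\pi iz/p}$. For $v:W\to[-1,1]$, $h\in W$ and $\xi\in W^*$, put
$$c_v(h,\xi)=\mathbb E_{x\in W}\,v(x+h)v(x)\psi(-\xi(x)).$$
The Gowers $U^3$ norm is defined by
$$\|v\|_{U^3}^8=\mathbb E_{x,h_1,h_2,h_3}\prod_{\omega\in\{0,1\}^3}v(x+\omega_1h_1+\omega_2h_2+\omega_3h_3).$$
All implied constants in this section are absolute.

**Fact C** (Gowers's argument, as in Green–Tao [10, Proposition 5.4]). If $\|v\|_{U^3}\ge\eta>0$, then there are $K\le(2/\eta)^{O(1)}$ and a set $\Gamma\subseteq W\times W^*$ with the following properties. It is the graph of a function on a subset of $W$, it satisfies $|\Gamma|\ge|W|/K$ and $|\Gamma+\Gamma|\le K|\Gamma|$, and $|c_v|\ge1/K$ on $\Gamma$.

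**Fact D** (Raghavan [13, Theorem 1.4]). Let $\Gamma$ be a finite subset of an abelian group with $|\Gamma+\Gamma|\le K|\Gamma|$. Then, for some $L=O(\log(3K)\log\log(3K))$, the set $\Gamma$ is covered by at most $e^L$ translates of a convex coset progression of dimension at most $L$ and size at most $e^L|\Gamma|$.

We use only that such a progression is the sum of a subgroup and a nonempty subset of a group with at most $L$ generators. Sanders's earlier bound [14] in place of Fact D gives $(\log q)^{3+o(1)}$ in Theorems 3 and 1(b), by the same proof.

*Proof of Theorem 3.* We may assume that $r$ exceeds a large absolute constant.

*Step 1: a function with square-root cancellation on every affine subspace.* By Fact A, there is a $\pm1$-valued function $\epsilon$ on points whose line sums are $0$ or $2\sqrt q$. The additive function
$$\Phi(S)=1+\sum_{P\subseteq S}\big(\sqrt q\,\epsilon(P)-1\big)$$
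equals $\pm\sqrt q$ on points and $\pm q$ on lines. Apply Lemma 4 to $\Phi/q$. We find $Z(0)=Z(P)=q-1$ for every point $P$, so $Z$ is constant. Hence $\Phi(S)^2=q^{\dim S}$ for every $S$.

Fix a hyperplane $W$, of dimension $s=r-1$, and a vector $w\notin W$. For $x\in W$ put $u(x)=\epsilon(\langle w+x\rangle)-q^{-1/2}$. For every $\mathbb F_q$-subspace $S\subseteq W$ and every $x\in W$,
$$\Big|\sum_{y\in x+S}u(y)\Big|=\frac{|\Phi(S+\langle w+x\rangle)-\Phi(S)|}{\sqrt q}\le\frac43\,q^{(\dim S)/2}. \tag{9}$$
In particular, $v=\frac34u$ takes values in $[-1,1]$.

*Step 2: $\|v\|_{U^3}\ge q^{-3}$.* In this step $o(1)$ tends to zero as $s\to\infty$, uniformly in $q$. By (9), $\mathbb Eu=O(q^{-s/2})$. Since $u^2=1-1/q-2u/\sqrt q$,
$$\rho:=\mathbb Eu^2=1-\tfrac1q+o(1)\ge\tfrac89-o(1).$$

For independent uniform $x,y\in W$, put $g=q^{-1/2}\sum_{\lambda\in\mathbb F_q}u(x+\lambda y)$. The summands are pairwise independent, so $\mathbb Eg^2=\rho+o(1)$. By (9), $|g|\le\frac43$ unless $y=0$. The event $y=0$ contributes $O(q^{2-s})$ to $\mathbb Eg^4$. Therefore
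$$\mathbb Eg^4\le\tfrac{16}9\rho+o(1).$$

Now expand $\mathbb Eg^4$ as a sum over $(\lambda_1,\dots,\lambda_4)\in\mathbb F_q^4$. The quadruples in which no value occurs exactly once contribute
$$q^{-2}\big(q\,\mathbb Eu^4+3q(q-1)\rho^2\big)\ge\big(3-\tfrac2q\big)\rho^2\ge\tfrac{25}9\rho^2.$$
For $\rho\ge\frac89$ we have $\frac{25}9\rho^2-\frac{16}9\rho>0.6$. So for large $s$ the other quadruples contribute at most $-\frac12$. Hence one of them satisfies
$$\Big|\mathbb E\prod_{i=1}^4u(x+\lambda_iy)\Big|\ge\frac1{2q^2}.$$

For distinct $\mu_1,\dots,\mu_4\in\mathbb F_q$ and functions $g_i$ bounded by 1, the generalised von Neumann inequality gives
$$\Big|\mathbb E\prod_{i=1}^4g_i(x+\mu_iy)\Big|\le\|g_1\|_{U^3}.$$
(Substitute $y=\sum_{i\ge2}z_i/(\mu_1-\mu_i)$ and $x+\mu_1y=z_2+z_3+z_4$. For $i\ge2$ the $i$-th factor does not depend on $z_i$, so three applications of Cauchy–Schwarz remove these factors.)

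In our quadruple some value occurs exactly once. Take it as $\mu_1$, group equal values among the rest, and pad with constant functions. This gives $\|v\|_{U^3}\ge(\frac34)^4/(2q^2)\ge q^{-3}$.

*Step 3: linearisation.* This step is standard; compare [9, Appendix C]. Facts C and D give $\Gamma$, $K=q^{O(1)}$ and $L=O(\log q\log\log q)$. We may assume $K\le e^L$.

The group $W\times W^*$ has exponent $p$, so the progression lies in a subgroup $\Sigma$ with $|\Sigma|\le p^Le^L|\Gamma|$. Some coset of $\Sigma$ contains at least $e^{-L}|\Gamma|$ elements of $\Gamma$. These have distinct first coordinates, so the kernel of the projection $\Sigma\to W$ has size at most $p^Le^{2L}$.

Choose a linear section of this projection over its image, and extend it to $W$. The coset is then covered by at most $p^Le^{2L}$ translates of the graph of an $\mathbb F_p$-linear map $M:W\to W^*$. One translate contains at least $p^{-L}e^{-3L}|\Gamma|$ elements of $\Gamma$. So for some $\xi_0\in W^*$,
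$$\mathbb E_{h\in W}|c_v(h,Mh+\xi_0)|^2\ge p^{-L}e^{-3L}K^{-3}\ge p^{-7L}. \tag{10}$$

*Step 4: an isotropic $\mathbb F_q$-subspace.* Put $b(h,x)=(Mh)(x)$ and $k=\lfloor s/(2t+1)\rfloor$. If $k=0$, then $s\le 2t$ and we are done. Otherwise we construct a $k$-dimensional $\mathbb F_q$-subspace $S$ with $b(S,S)=0$.

Suppose that $S$ has this property and has dimension $i<k$. Consider the vectors $x$ such that $b(\alpha x,y)=b(y,\alpha x)=0$ for all $\alpha\in\mathbb F_q$ and $y\in S$. They form an $\mathbb F_q$-subspace containing $S$. Its codimension is at most $2ti$, because every $\mathbb F_p$-linear functional is the trace of an $\mathbb F_q$-linear one.

A complement of $S$ in this subspace has $\mathbb F_q$-dimension at least $2t+1$, hence $\mathbb F_p$-dimension greater than $2t^2$. Let $\alpha,\alpha'$ run over an $\mathbb F_p$-basis of $\mathbb F_q$. By the Chevalley–Warning theorem, the $t^2$ quadratic forms $b(\alpha x,\alpha'x)$ have a common zero $x\ne0$ in this complement. Then $S+\langle x\rangle$ extends $S$.

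*Step 5: comparison.* Write $h=h_0+h'$ and $x=x_0+x'$, with $h_0,x_0$ uniform in $W$ and $h',x'$ uniform in $S$. Since $b(h',x')=0$, the value $(Mh+\xi_0)(x)$ equals $(Mh_0+\xi_0)(x')$ plus a term independent of $x'$. By Cauchy–Schwarz, the left side of (10) is at most
$$\mathbb E_{h_0,x_0}\ \mathbb E_{h'\in S}\big|\mathbb E_{x'\in S}\,g_1(x'+h')g_2(x')\big|^2,$$
where
$$g_1(x')=v(x_0+h_0+x'),\qquad g_2(x')=v(x_0+x')\,\psi\big(-(Mh_0+\xi_0)(x')\big).$$

By Parseval's identity and $|g_2|\le1$, the average over $h'$ is at most $\max_\chi|\widehat{g_1}(\chi)|^2$, where $\chi$ runs over the characters of $S$. Each character is constant on the cosets of some $\mathbb F_q$-hyperplane of $S$. So (9) gives $|\widehat{g_1}(\chi)|^2\le q^{-(k-1)}$.

Comparing with (10), we get $t(k-1)\le7L$. Hence
$$r-1=s<3t(k+1)\le21L+6t=O(\log q\log\log q).\qquad\square$$

*Proof of Theorem 1(b).* By Theorem 3, the hypothesis of Theorem 2 holds for some $r\ge4$ with $r=O(\log q\log\log q)$. By Theorem 2 and Fact B, all Boolean degree one functions on $J_q(n,k)$ are trivial when $\min(k,n-k)\ge2$ and $\max(k,n-k)\ge r+5$. The latter holds whenever $n\ge2r+9$. $\square$
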